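# Almost minimizers for the thin obstacle problem: optimal regularity and rectifiability of the free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon and Petrosyan proved that almost minimizers for the thin obstacle problem with gauge $r^\alpha$ are $C^{1,\beta}$ for a small $\beta(n,\alpha)$, and they described the regular and singular free boundary points. We show that the optimal exponent is $\min\{\alpha,1\}/2$, and that for $\alpha<2$ the regular set has the optimal regularity $C^{1,\alpha/2}$. For every Dini gauge, we prove that the set of all free boundary points of finite order is rectifiable and has locally finite Minkowski content. This is new even for exact minimizers with Hölder coefficients. Examples show that neither the Dini condition nor the finite order condition can be dropped.

## 1. Introduction

### 1.1. Setting

Let $n\ge2$, $\mathbb H=\{x_n>0\}$ and $\Pi=\partial\mathbb H$. Write $B_r^+=B_r\cap\mathbb H$, $B_r'=B_r\cap\Pi$ and $\mathbb S^+=\partial B_1\cap\mathbb H$. A *gauge* is a nondecreasing function $\omega:(0,1]\to[0,\infty)$ with $\omega(0+)=0$. It is *Dini* if $\Omega(r):=\int_0^r\omega(t)\,dt/t$ is finite.

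Jeon and Petrosyan [JP] study functions $u\in H^1(B_1)$, even in $x_n$ and nonnegative on $B_1'$, such that
$$\int_B|\nabla u|^2\le(1+\omega(r))\int_B|\nabla v|^2\tag{1.1}$$
for all balls $B=B_r(x)\Subset B_1$ and all $v\in u+H^1_0(B)$ that are nonnegative on $\Pi$.

We work in a larger class. Let $A$ be a symmetric matrix field on $B_1$ with $\lambda^2I\le A\le I$ and with modulus of continuity $\sigma$. Write $A(x)=T_xT_x^{\top}$, where $T_x$ is upper triangular with positive diagonal. Then $T_x\mathbb H=\mathbb H$, and the ellipsoid $E_r(x)=x+T_xB_r$ lies between $B_{\lambda r}(x)$ and $B_r(x)$.

**Definition.** A function $u\in H^1(B_1^+)$ with $u\ge0$ on $B_1'$ is an *almost minimizer* if
$$(1-\omega(r))J(u)\le J(v),\qquad J(v):=\int_{E_r(x)\cap\mathbb H}A(x)\nabla v(\zeta)\cdot\nabla v(\zeta)\,d\zeta.\tag{1.2}$$
This is required for every $E_r(x)\Subset B_1$ that is centered on $\Pi$ or contained in $\mathbb H$, and for every $v\in H^1(B_1^+)$ with $v\ge0$ on $B_1'$ and $v=u$ outside $E_r(x)$.

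By even reflection of competitors, (1.1) implies (1.2) with $A=I$.

The class also contains the *exact minimizers* of $\int_{B_1^+}A\nabla u\cdot\nabla u$ under the constraint $u\ge0$ on $B_1'$, with gauge $\omega=\lambda^{-4}\sigma^2$. Indeed, for $\varphi=v-u$ their variational inequality gives
$$J(v)-J(u)\ge J(\varphi)-2\lambda^{-2}\sigma(r)J(u)^{1/2}J(\varphi)^{1/2}\ge-\lambda^{-4}\sigma(r)^2J(u).$$

The trace of $u$ on $B_1'$ is continuous (Lemma 2.1). The *free boundary* $\Gamma$ is the boundary of $\{u=0\}$ in $B_1'$. For $y\in B_1'$ put $w_y(z)=u(y+T_yz)$ and
$$D(y,r)=r^{2-n}\int_{B_r^+}|\nabla w_y|^2,\qquad H(y,r)=\int_{\mathbb S^+}w_y(r\xi)^2\,d\xi,\qquad N=\frac DH,$$
with $N=\infty$ if $H=0$.

For a Dini gauge we shall see that the *frequency* $\kappa(y)=N(y,0+)\in[0,\infty]$ exists at every point. It is infinite exactly when $u$ vanishes to infinite order, meaning that $\int_{B_r^+(y)}u^2=O(r^m)$ for all $m$. The set $\Gamma_{\rm fin}=\Gamma\cap\{\kappa<\infty\}$ is relatively open in $\Gamma$.

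### 1.2. The best previous results

*Almost minimizers.* For (1.1) with $\omega=r^\alpha$, [JP] proves the following.

- The function $u$ is $C^{1,\beta}$ up to $\Pi$, with $\beta=\alpha/(4(2n+\alpha))$.
- The regular set $\Gamma\cap\{\kappa=3/2\}$ is $C^{1,\gamma}$ for some small $\gamma(n,\alpha)$.
- The points of even integer frequency lie on countably many $C^{1,\log}$ manifolds.

Jeon, Petrosyan and Smit Vega Garcia [JPS] extend these results to Hölder coefficients, and prove the $C^{1,\beta}$ estimate without symmetry, again with $\beta=\beta(n,\alpha)$. Neither paper gives a measure bound for $\Gamma$ or a structure theorem for the other frequencies.

*Exact minimizers.* For $A\in C^{0,\gamma}$ with $\gamma\ne1/2$, Rüland and Shi [RS] prove $C^{1,\min\{\gamma,1/2\}}$ regularity. Their setting allows nonzero obstacles and has a logarithmic loss at $\gamma=1/2$.

For $A=I$, Focardi and Spadaro [FS] prove that $\Gamma$ is rectifiable with locally finite Minkowski content; see [FrS] for finer results in that case. Andreucci, Focardi and Spadaro [AFS] prove rectifiability of $\Gamma_{\rm fin}$, and the classification in Theorem 2(c) below, for $A\in W^{1,p}$ with $p>n$. They obtain the Minkowski bound for Lipschitz $A$. They point out that their method differentiates $A$ and does not cover Hölder coefficients.

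### 1.3. New results

**Theorem 1 (optimal regularity).** *Let $u$ be an almost minimizer with $\omega(r)=Mr^\alpha$, $\alpha>0$, and let $\beta=\min\{\alpha,1\}/2$. Then*
$$\|\nabla u\|_{C^{0,\beta}(B_{1/2}^+)}\le C(n,\lambda,\sigma,M,\alpha)\,\|\nabla u\|_{L^2(B_1^+)}.$$
*If $\alpha<1$, no symmetry is needed: if $u\in H^1(B_1)$ satisfies the definition with integrals over the full ellipsoids, the estimate holds on each side of $\Pi$, with $\|\nabla u\|_{L^2(B_1)}$ on the right.*

**Theorem 2 (the whole free boundary of finite order).** *Let $n\ge3$ and let $u$ be an almost minimizer with a Dini gauge.*

*(a) For every compact $S\subset\Gamma_{\rm fin}$ there is $C$ such that $|\{x\in\mathbb R^n:\operatorname{dist}(x,S)<r\}|\le Cr^2$ for $r\le1$. In particular $\mathcal H^{n-2}(S)<\infty$.*

*(b) $\Gamma_{\rm fin}$ is countably $(n-2)$-rectifiable.*

*(c) Outside a subset of $\Gamma_{\rm fin}$ of Hausdorff dimension at most $n-3$, the frequency belongs to $\mathcal F=\{2m-\frac12,\,2m,\,2m+1:m\ge1\}$.*

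**Theorem 3 (the regular set).** *Let $n\ge3$ and $\omega(r)=Mr^\alpha$ with $0<\alpha<2$. Near each free boundary point of frequency $3/2$, $\Gamma$ is a $C^{1,\alpha/2}$ hypersurface of $\Pi$.*

For exact minimizers, Theorem 2 applies as soon as $\int_0^1\sigma(r)^2\,dr/r<\infty$. This includes all Hölder coefficients and some that are not Dini continuous. Theorem 1 gives $C^{1,1/2}$ regularity at the endpoint $A\in C^{0,1/2}$. Theorem 3 gives a $C^{1,\gamma}$ regular set for $A\in C^{0,\gamma}$, $0<\gamma<1$.

**Theorem 4 (sharpness).** *In (b)–(d) let $n\ge3$. The examples in (a)–(c) satisfy (1.1).*

*(a) The exponent in Theorem 1 is optimal for every $\alpha>0$.*

*(b) The exponent in Theorem 3 is optimal for every $\alpha\in(0,2)$.*

*(c) Let $\omega$ be any non-Dini gauge such that $\omega(r)/r^\alpha$ is nonincreasing for some $\alpha<2$, for instance $1/\log(e/r)$. There is an almost minimizer with gauge $\omega$ and $\Gamma\neq\emptyset$ such that $D(y,r)\asymp r^3$ at every $y\in\Gamma$, while every nonempty relatively open subset of $\Gamma$ has infinite $\mathcal H^{n-2}$ measure and is not countably $(n-2)$-rectifiable.*

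*(d) There is an exact minimizer with $A\in C^{0,1/3}$ and $\mathcal H^{n-2}(\Gamma\cap B_r)=\infty$ for all $r>0$. So Theorem 2(a) fails if $\Gamma_{\rm fin}$ is replaced by $\Gamma$.*

We treat only the zero obstacle, and we do not improve the $C^{1,\log}$ statement of [JP].

### 1.4. Method and credit

Comparison with replacements goes back to Anzellotti [Anz], and comparison with homogeneous extensions to Weiss [W]. Both are used in [JP].

Theorem 2 follows the strategy of Naber and Valtorta [NV], brought to this problem in [FS]. The proofs in [FS] and [AFS] estimate the spatial oscillation of the frequency by means of the equation. The main new step here, Lemma 5.1, replaces this by a projection argument that needs neither an equation nor derivatives of $A$.

The linearization in Section 6 is in the spirit of [An] and [RS]. Example (d) adapts the mode-switching idea of Pliś [P] and Miller [M]. For related results on nodal and critical sets of linear equations with Dini coefficients, see [JW].

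## 2. Preliminaries

A *solution* is an exact local minimizer $h$ for $A=I$, in a half ball or in $\mathbb H$. Thus $\Delta h=0$, and on $\Pi$ we have $h\ge0$, $\partial_nh\le0$ and $h\,\partial_nh=0$. Put $p(a,t)=\operatorname{Re}(a+it)^{3/2}$ for $t\ge0$.

We use the following standard facts; see [AC], [ACS], [PSU, Ch. 9], [FS], and [JP, Prop. 3.2] for (S2).

* **(S1)** $\|h\|_{C^{1,1/2}(B_t^+)}\le C(n,t)\|h\|_{L^2(B_1^+)}$ for $t<1$.
* **(S2)** The even extension of $|\nabla h|^2$ is subharmonic.
* **(S3)** $rH_h'=2D_h$. If $h\not\equiv0$, then $H_h>0$ and $N_h(z,\cdot)$ is nondecreasing. If $N_h(z,\cdot)=\kappa$ on an interval, then $(\zeta-z)\cdot\nabla h(\zeta)=\kappa h(\zeta)$ throughout the domain.
* **(S4)** A nonzero homogeneous solution of degree in $(1,2)$ equals $a\,p(\nu\cdot z,z_n)$, with $a>0$ and $\nu\in\Pi$ a unit vector. A nonzero homogeneous solution of degree $\kappa>1$ that is invariant along an $(n-2)$-dimensional subspace of $\Pi$ has $\kappa\in\mathcal F$.

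They have two immediate consequences.

* **(S5)** $N_h(z,0+)=0$ if $h(z)>0$, and $N_h(z,0+)=1$ if $\partial_nh(z)<0$. Hence $N_h(z,0+)>1$ forces $h(z)=\partial_nh(z)=0$.
* **(S6)** A nonzero solution in $\mathbb H$ with $\sup_tN_h(0,t)<3/2$ is a positive constant or a negative multiple of $z_n$. Indeed, (S3) gives $H_h(t)=o(t^3)$ as $t\to\infty$, so $h$ is affine by (S1).

Until Section 7 the gauge is Dini. Constants depend only on the *data* $n,\lambda,\sigma,\omega$ unless stated otherwise. We consider $y\in B_{3/4}'$ and $r\le r_0$, where $r_0\le1/8$ is small depending on the data. Other points are reached by translation and scaling. When $y$ is fixed we omit it from the notation. We write $\|f\|_U=(|U|^{-1}\int_U|f|^2)^{1/2}$.

The *replacement* of $w=w_y$ in $B_r^+$ is the solution $h$ with $h=w$ on $r\mathbb S^+$. Its variational inequality and (1.2) give
$$\int_{B_r^+}|\nabla(w-h)|^2\le\int_{B_r^+}\big(|\nabla w|^2-|\nabla h|^2\big)\le\omega(r)\int_{B_r^+}|\nabla w|^2.\tag{2.1}$$
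We have $H_h(r)=H(r)$ and $D_h(r)\le D(r)$. By (2.1) and the trace inequality, for $r/4\le t\le r$,
$$|D(t)^{1/2}-D_h(t)^{1/2}|+|H(t)^{1/2}-H_h(t)^{1/2}|\le C(n)\big(\omega(r)D(r)\big)^{1/2}.\tag{2.2}$$

**Lemma 2.1.**

*(a) The trace of $u$ is locally $C^{0,1/2}$, and*
$$\big|H(r)^{1/2}-|\mathbb S^+|^{1/2}u(y)\big|\le CD(r)^{1/2}\le Cr^{1/2}\|\nabla u\|_{L^2}.$$

*(b) $D(r/2)\le C(n)\big(H(r)+\omega(r)D(r)\big)$.*

*(c) If $N(r)\le\Lambda$ and $r$ is small depending on $\Lambda$, then $H(t)\ge4^{-\Lambda-1}H(r)$ for $r/2\le t\le r$.*

*Proof.* By (S2), $D_h(r/4)\le D_h(r)/16$. So (2.2) gives $D(r/4)\le D(r)/4$, and therefore $D(r)\le Cr\|\nabla u\|_{L^2}^2$.

Let $m(r)$ be the mean of $w$ over $B_r'$. The trace and Poincaré inequalities give
$$\|w-m(r)\|_{B_r'}+\|w-m(r)\|_{r\mathbb S^+}\le CD(r)^{1/2}.$$
Campanato's criterion now gives the Hölder continuity. Moreover $|m(r)-u(y)|\le C\sum_{j\ge0}D(4^{-j}r)^{1/2}\le CD(r)^{1/2}$. This proves (a).

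By (S1) and (S3), $D_h(r/2)\le CH_h(r)$. By (S3), $H_h(t)\ge4^{-\Lambda}H_h(r)$ for $t\geq r/2$ when $N_h(r)\le\Lambda$. Together with (2.2), these give (b) and (c). ∎

## 3. Frequency and blow-ups

Define
$$\Theta(y,r)=\frac{N(y,r)}{1+N(y,r)}+2n\,\Omega(r),$$
where the fraction equals $1$ if $N=\infty$. We take $r_0$ so small that $\Theta\le2$. The frequency $3/2$ corresponds to the value $3/5$ of the fraction. A dot denotes $r\partial_r$.

**Proposition 3.1.** *The function $\Theta(y,\cdot)$ is continuous and nondecreasing. For a.e. $r$ with $H(r)>0$,*
$$\dot\Theta\ge\frac1{(1+N)^2H}\int_{\mathbb S^+}(\dot w-Nw)^2(r\xi)\,d\xi+n\,\omega(r).\tag{3.1}$$

*Proof.* The functions $D$ and $H$ are locally absolutely continuous. With all integrals over $\mathbb S^+$,
$$\dot H=2\int w\dot w,\qquad\dot D=(2-n)D+\int\big(\dot w^2+|\nabla_\xi w|^2\big).$$
On an interval where $N=0$, $w$ is constant and (3.1) is trivial. If $N=N(r)>0$, use in (1.2) the extension of $w|_{r\mathbb S^+}$ that is homogeneous of degree $N$. This gives
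$$(n-2+2N)(1-\omega)D\le N^2H+\int|\nabla_\xi w|^2.$$
Since $D=NH$, we obtain
$$H\dot N=\dot D-N\dot H\ge\int(\dot w-Nw)^2-\omega\,(n-2+2N)NH.$$
Because $(n-2+2N)N\le n(1+N)^2$, (3.1) follows.

If $H(s)=0$, then $w=0$ in $B_s^+$ by (2.1). If $s<r_0$ is the largest such radius, then $H(r)\le C_s(r-s)D(r)$ for $r>s$. So $N(r)\to\infty$ as $r\downarrow s$. Hence $\Theta$ is continuous and monotone on all of $(0,r_0]$. ∎

It follows that $\kappa(y)$ exists. The function $\Theta(\cdot,r)$ is continuous where $H>0$ and takes its maximal value elsewhere. So $\Theta(\cdot,r)$ and $\kappa$ are upper semicontinuous.

If $\kappa(y)<\infty$, Lemma 2.1(c) bounds $H(r)$ below by a power of $r$. If $\kappa(y)=\infty$, Lemma 2.1(b) shows that $D$, and hence $H$, decays faster than every power. This proves the assertions of §1.1. Lemma 2.1(a) also gives
$$\kappa(y)=0\iff u(y)>0.\tag{3.2}$$

In the next two lemmas, $u_j$ are almost minimizers with the same data, the points $y_j$ stay in a compact subset of $B'_{3/4}$, and $r_j\to0$. The coefficients may depend on $j$.

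**Lemma 3.2 (compactness).** *Let $1<R\le\infty$, and suppose that $\limsup_jN_j(y_j,tr_j)\le\Lambda<\infty$ for every $t<R$. Then a subsequence of*
$$w_j(z)=H_j(y_j,r_j)^{-1/2}\,u_j(y_j+r_jT_{y_j}z)$$
*converges in $H^1(B_t^+)$, for every $t<R$, to a solution $h\not\equiv0$ in $B_R^+$.*

*Moreover, let $z_j\to z$ in $\Pi$ and $t_j\to t>0$ with $|z|+t<R$. Put $x_j=y_j+r_jT_{y_j}z_j$. Then*
$$N_j(x_j,t_jr_j)\to N_h(z,t),\qquad\frac{H_j(x_j,t_jr_j)}{H_j(y_j,r_j)}\to H_h(z,t).$$

*Proof.* Finitely many applications of Lemma 2.1(c) bound $w_j$ in $H^1(B_t^+)$. By (2.1), $w_j$ differs from its replacement in $B_t^+$ by $o(1)$ in $H^1$. By (S1), the replacements are precompact in $C^1_{\rm loc}(B_t^+\cup B_t')$. A diagonal argument gives $h$, with $H_h(0,1)=1$.

The coefficients are equicontinuous, so $T_{y_j}^{-1}T_{x_j}\to I$. Hence $w_j(z_j+t_jT_{y_j}^{-1}T_{x_j}\,\cdot)\to h(z+t\,\cdot)$ in $H^1(B_1^+)$. This gives the last assertion. ∎

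**Lemma 3.3 (stability of contact).** *In Lemma 3.2, if $\partial_nh(z)<0$, then $u_j(x_j)=0$ for all large $j$.*

*Proof.* By (S5), $N_h(z,0+)=1$. Fix a small $t$ with $N_h(z,t)<5/4$.

Suppose that $u_j(x_j)>0$ along a subsequence. By (3.2) and continuity, there are $t_j<t$ with $N_j(x_j,t_jr_j)=1/2$. Since $N_h(z,\cdot)\ge1$, Lemma 3.2 forces $t_j\to0$. By monotonicity of $\Theta$, we then have $\limsup_jN_j(x_j,\tau t_jr_j)\le5/4$ for every $\tau>0$.

Apply Lemma 3.2 at the points $x_j$ and scales $t_jr_j$. We get a solution in $\mathbb H$ with $N(0,\cdot)\le5/4$ and $N(0,1)=1/2$. This contradicts (S6). ∎

**Corollary 3.4.** *On $\Gamma$ we have $\kappa\ge3/2$, and hence $\Theta\ge3/5$. If $y_j\in\Gamma(u_j)$ in Lemma 3.2, then $N_h(0,\cdot)\ge3/2$ and $h(0)=\partial_nh(0)=0$.*

*Proof.* Let $y\in\Gamma$. By (3.2), $\kappa(y)>0$. Suppose that $\kappa(y)<3/2$. Choose $x_j\to y$ in $\Pi$ with $u(x_j)>0$, and blow up at $y$ with $r_j=|x_j-y|$. The limit has constant frequency $\kappa(y)$, so by (S6) it is a negative multiple of $z_n$. Lemma 3.3 gives $u(x_j)=0$ along a subsequence, a contradiction. The second statement follows by passing to the limit and using (S5). ∎

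## 4. Proof of Theorem 1

Let $\omega=Mr^\alpha$ and normalize $\|\nabla u\|_{L^2}=1$. Integrals below are restricted to the domain of $u$.

**Lemma 4.1.** *If $\Theta(y,s)\ge3/5$, then*
$$\int_{B_r^+(y)}|\nabla u|^2\le Cr^{n+1}\qquad\text{for all }r\ge s.\tag{4.1}$$
*In particular, (4.1) holds for all $r>0$ if $y\in\Gamma$.*

*Proof.* For $s\le r\le r_0$ we have $N(r)\ge3/2-Cr^\alpha\ge1$. By Lemma 2.1(b), there is $\Lambda=\Lambda(n)$ such that $N(r)\ge\Lambda$ implies $D(r/2)\le D(r)/8$.

Go down through the radii $2^{-j}r_0\ge s$. We get $D(r)\le Cr^3$ up to and including the first such radius $\bar r$ with $N(\bar r)<\Lambda$. If there is no such radius, we are done. Otherwise $H(\bar r)\le C\bar r^3$, and Proposition 3.1 gives $N\le2\Lambda$ on $(0,\bar r]$, provided $r_0$ is small.

Let $2s\le r\le\bar r$, and let $h$ be the replacement in $B_r^+$. By (2.2), on $[r/2,r]$ we have
$$\dot H_h=2D_h\ge3H_h-Cr^{\alpha/2}H(r).$$
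Integrating and using (2.2) again gives $H(r/2)\le\frac18(1+Cr^{\alpha/2})H(r)$. The product of the factors $1+Cr^{\alpha/2}$ over dyadic radii converges. So $D(r)\le2\Lambda H(r)\le Cr^3$ for all dyadic $r\in[s,\bar r]$, and (4.1) follows. ∎

We also need a Campanato iteration. Let $G_r$ denote either $B_r$ or $B_r^+$. Let $Q$ be a linear space of vector fields that are constant on each side of $\Pi$. Put
$$g(r)=\|\nabla w\|_{G_r},\qquad\Psi(r)=\min_{q\in Q}\|\nabla w-q\|_{G_r}\le g(r).$$

**Lemma 4.2.** *Let $s\le1$ and $\gamma>\beta$. Suppose that for all $r\le s$ and $\rho\le1/8$,*
$$\Psi(\rho r)\le C\rho^\gamma\Psi(r)+C\rho^{-n/2}r^\beta g(r).\tag{4.2}$$
*Then $g(r)\le Cg(s)$ and $\Psi(r)\le Cr^\beta\big(s^{-\beta}\Psi(s)+g(s)\big)$ for $r\le s$.*

*Proof.* Fix $\rho$ with $C\rho^\gamma\le\rho^\beta/2$. The minimizing $q$ has norm at most $g(r)$, so $g(\rho r)\le g(r)+\rho^{-n/2}\Psi(r)$. Hence $F=g+2\rho^{-n/2}\Psi$ satisfies $F(\rho r)\le(1+Cr^\beta)F(r)$. This gives $g(r)\le Cg(s)$. Then
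$$(\rho r)^{-\beta}\Psi(\rho r)\le\tfrac12r^{-\beta}\Psi(r)+Cg(s),$$
and iteration finishes the proof. ∎

Suppose that for each $r\le s$ there is a harmonic $h$ in $G_r$ with $\|\nabla(w-h)\|_{G_r}\le Cr^\beta g(r)$. By reflection and interior estimates for $h-q\cdot z$, (4.2) then holds with $\gamma=1$ in each of these cases:

- $G_r=B_r$ and $Q=\mathbb R^n$;
- $G_r=B_r^+$, every $h$ vanishes on $B'_{r/2}$, and $Q=\mathbb Re_n$;
- $G_r=B_r^+$, every $h$ satisfies $\partial_nh=0$ on $B'_{r/2}$, and $Q=\Pi$.

**Step 1: a transition scale.** We claim that for each $y\in B'_{1/2}$ there is $s\in[0,r_0]$ such that (4.1) holds for $r\ge s$ and (4.2) holds for $w_y$ and $r\le s$.

*Case $u(y)=0$.* Take $s=\min\{\operatorname{dist}(y,\Gamma),r_0\}$. If $s<r_0$, Lemma 4.1 at a nearest free boundary point gives (4.1). If $s=r_0$, (4.1) is trivial. Since $u=0$ on $B_s'(y)$, the harmonic function equal to $w$ on all of $\partial B_r^+$ is an admissible competitor for $r\le s$. It satisfies (2.1), and (4.2) follows.

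*Case $u(y)>0$.* Here the unconstrained Neumann replacement need not be admissible, so we choose $s$ by means of the frequency.

There is $\varepsilon_0(n)\in(0,1/4)$ such that a solution in $B_1^+$ with $N_h(0,1)\le2\varepsilon_0$ is positive on $B'_{1/2}$. Indeed, if it has a zero there, then (S2) and the Poincaré and trace inequalities give $H_h(1)\le CD_h(1)$. Let
$$s=\sup\{r\le r_0:\Theta(y,r)\le\varepsilon_0\},$$
which is positive by (3.2). For $r\le s$, the replacement in $B_r^+$ is positive on $B'_{r/2}$. So it satisfies the Neumann condition there, and (4.2) holds.

To prove (4.1), it suffices to find $L$, depending only on the data, such that
$$Ls\ge r_0,\qquad\text{or}\qquad\operatorname{dist}(y,\Gamma)\le Ls,\qquad\text{or}\qquad\Theta(y,Ls)\ge3/5.$$
In the first case (4.1) is trivial, and in the other two it follows from Lemma 4.1.

Suppose all three fail for $u_j,y_j,s_j$ with $L=j$. Then $s_j\to0$ and $\Theta_j(y_j,s_j)=\varepsilon_0$. Lemma 3.2 gives a solution $h$ in $\mathbb H$ with $N_h(0,\cdot)\le3/2$ and $N_h(0,1)>0$. Since $u_j>0$ on $B'_{js_j}(y_j)$, Lemma 3.3 gives $\partial_nh=0$ on $\Pi$.

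The even extension of $h$ is therefore an entire harmonic function of subquadratic growth, hence affine. It is even and nonnegative on $\Pi$, so it is constant. This contradicts $N_h(0,1)>0$.

**Step 2: conclusion.** If $s>0$, (4.1) gives $\Psi(s)\le g(s)\le Cs^{1/2}\le Cs^\beta$. Using Lemma 4.2 below the scale $s$ and (4.1) above it, we get
$$\|\nabla u\|_{B_r^+(y)}\le C,\qquad\min_{q\in\mathbb R^n}\|\nabla u-q\|_{B_r^+(y)}\le Cr^\beta\qquad(y\in B'_{1/2},\ r\le1/2).\tag{4.3}$$

For $x\in B_{1/2}^+$, apply Lemma 4.2 to $u(x+T_x\,\cdot)$, using harmonic replacements and $s=\min\{x_n,r_0\}$. By (4.3) at the projection of $x$ on $\Pi$, we have $g(s)\le C$ and $\Psi(s)\le Cs^\beta$. So the bounds (4.3) hold at $x$ for $r\le\lambda s$. For larger $r$ they follow directly from those at the projection. Campanato's criterion gives the first part of Theorem 1.

**Step 3: the case $\alpha<1$ without symmetry.** Let $h$ be a solution in $B_1^+$, or a harmonic function vanishing on $B_1'$. We claim that for every $q\in\mathbb R^n$,
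$$[\nabla h]_{C^{0,1/2}(B_{1/8}^+)}\le C\varepsilon,\qquad\varepsilon:=\|\nabla h-q\|_{B_1^+}.\tag{4.4}$$

Suppose first that $h$ has zero Dirichlet data or zero Neumann data on $B'_{1/4}$. Then each $f=\partial_ih$ extends to an even or odd harmonic function in $B_{1/4}$. If $f$ is even, apply interior estimates to $f-q_i$. If $f$ is odd, apply them to $f$ and use $\|f\|_{B_{1/4}^+}\le C\|f-q_i\|_{B_{1/4}^+}$. This inequality holds because the restrictions of odd harmonic functions form a closed subspace of $L^2(B_{1/4}^+)$ that does not contain $1$.

Otherwise $h$ has a free boundary point $z\in B'_{1/4}$, where $h$ and $\nabla h$ vanish. Then (S2) and (S1) give $[\nabla h]_{C^{0,1/2}(B_{1/2}^+)}\le C(|q|+\varepsilon)$. Averaging over $B_\delta^+(z)$ yields
$$|q|\le C\delta^{1/2}(|q|+\varepsilon)+\delta^{-n/2}\varepsilon.$$
For small $\delta$ this gives $|q|\le C\varepsilon$, and (4.4) follows.

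A two-sided replacement in $B_r$ is the sum of an even solution and an odd harmonic function, and it satisfies (2.1) on $B_r$. Apply (4.4) to both parts. This gives (4.2) at every $y\in B'_{1/2}$, with $G_r=B_r$, $s=r_0$, $\gamma=1/2>\beta$, and $Q$ the space of all fields constant on each side of $\Pi$. So (4.3) holds on each side, and we conclude as in Step 2. ∎

## 5. Proof of Theorem 2

Put $k=n-2$ and $K=10/\lambda$. Let $S\subset\Gamma_{\rm fin}$ be compact. After covering and rescaling, we may assume $S\subset B'_{1/2}$. By monotonicity and upper semicontinuity of $\Theta$, there are $\Lambda$ and $R_0$ such that
$$N(y,r)\le\Lambda\qquad(y\in S,\ r\le R_0).$$
In this section constants may also depend on $\Lambda$. A radius is *small* if it is below $R_0/(2K)$ and below a threshold depending on the data and $\Lambda$. In arguments by contradiction, $u$ and $S$ may vary. Set
$$W(y,r)=\Theta(y,Kr)-\Theta(y,r).$$
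By monotonicity,
$$\int_a^bW(y,s)\frac{ds}s\le(\log K)\big(\Theta(y,Kb)-\Theta(y,a)\big).\tag{5.1}$$

### 5.1. Two geometric lemmas

**Lemma 5.1 (pointwise flatness).** *For $x\in S$ and small $r$, there is an affine $k$-plane $V\subset\Pi$ such that*
$$\operatorname{dist}(y,V)^2\le Cr^2\,W(y,r)\qquad\text{for every }y\in S\cap B_r(x).$$

*Proof.* Normalize $H(x,r)=1$ and let $U=B_r(x+3re_n)$. Lemma 3.2 with $R=K$ shows, by contradiction, that $H(y,t)\le C$ for $y\in B_r'(x)$ and $r\le t\le Kr/2$.

*Nondegeneracy.* We claim that for some $i\le n-1$,
$$\inf_{c\in\mathbb R}\|r\,\partial_iu-cu\|_U\ge c_0>0.\tag{5.2}$$
Otherwise Lemma 3.2 yields a solution $h\not\equiv0$ in $B_K^+$ whose tangential derivatives are all constant multiples of $h$ on some ball. Here the constants $c$ stay bounded along the sequence, because $h$ does not vanish identically on any ball. By analyticity the same identities hold throughout $B_K^+$.

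So near the origin $h=e^{b\cdot z'}f(z_n)$ for some $b\in\Pi$, with $f''=-|b|^2f$. Corollary 3.4 gives $f(0)=f'(0)=0$. Thus $h\equiv0$, a contradiction.

*Almost homogeneity.* Let $y\in S\cap B_r(x)$. The last term in (3.1) gives $n(\Omega(Kr)-\Omega(r))\le W(y,r)$. Hence
$$|N(y,t)-N(y,r)|\le CW(y,r)\qquad(r\le t\le Kr).$$
We have $U\subset E_{Kr/2}(y)\setminus E_r(y)$ and $W\le2$. Integrating (3.1) over $[r,Kr/2]$ against $dt/t$ therefore gives
$$\big\|(\zeta-y)\cdot\nabla u(\zeta)-N(y,r)\,u(\zeta)\big\|_U^2\le CW(y,r).\tag{5.3}$$
The matrix $T_y$ does not appear here, because the radial vector field is invariant under linear changes of variables.

*Projection.* Let $\psi$ be the component of $\partial_iu$ orthogonal to $u$ in $L^2(U)$, normalized so that $\|\psi\|_U=1$. The function
$$\ell(y)=\frac1{|U|}\int_U(\zeta-y)\cdot\nabla u(\zeta)\,\psi(\zeta)\,d\zeta,\qquad y\in\Pi,$$
is affine. By (5.2), $|\partial_i\ell|\ge c_0/r$. Since $\psi\perp u$, (5.3) gives $\ell(y)^2\le CW(y,r)$ on $S\cap B_r(x)$. Take $V=\{\ell=0\}$. ∎

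Let $\mathcal F'=\{\kappa/(1+\kappa):\kappa\in\mathcal F\}$.

**Lemma 5.2.** *Given $\rho,\eta\in(0,1)$, there is $\delta>0$ such that the following holds for $x\in S$, $\vartheta\in\mathbb R$ and small $s\le\delta$. Suppose that*
$$\Theta(x,s)\le\vartheta-\eta\qquad\text{or}\qquad\operatorname{dist}(\vartheta,\mathcal F')\ge\eta.$$
*Then the set*
$$F=\{y\in S\cap B_{5s}(x):\ \vartheta-\delta\le\Theta(y,s)\le\Theta(y,2s)\le\vartheta\}$$
*lies within distance $\rho s$ of an affine $(k-1)$-plane. In particular, it is a union of at most $C_2(n)\rho^{1-k}$ sets of diameter less than $\rho s$.*

*Proof.* Suppose this fails along a sequence with $\delta_j\to0$. Choose $k+1$ points of $F_j$, each at distance more than $\rho s_j$ from the affine span of the preceding ones.

Blow up at $(x_j,s_j)$ with $R=K$. We obtain a solution $h$ and affinely independent points $z^0,\dots,z^k\in\Pi$ with $|z^i|\le K/2$. They satisfy
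$$N_h(z^i,1)=N_h(z^i,2)=\kappa,\qquad\text{where }\frac{\kappa}{1+\kappa}=\lim\vartheta_j.$$
By (S3), $(\zeta-z)\cdot\nabla h=\kappa h$ for $z=z^i$. Hence this holds for every $z$ in the affine span $V$ of the $z^i$, which is a hyperplane of $\Pi$.

By Corollary 3.4, $h(0)=\partial_nh(0)=0$. Homogeneity about $z\in V$ then gives $h=\partial_nh=0$ at $\tau z$ for small $|\tau|$. If $0\notin V$, these points contain an open subset of $\Pi$. Then $h\equiv0$ by uniqueness for the Cauchy problem, which is impossible.

So $0\in V$. Thus $h$ is $\kappa$-homogeneous about the origin and invariant along $V$, and $\kappa\ge3/2$. By (S4), $\kappa\in\mathcal F$. Also $\Theta_j(x_j,s_j)\to\kappa/(1+\kappa)$. This contradicts both alternatives in the hypothesis. ∎

### 5.2. Packing

For a measure $\mu$ define
$$\mathcal B_\mu(x,s)=\inf_V\,s^{-k-2}\int_{B_s(x)}\operatorname{dist}(y,V)^2\,d\mu(y),$$
where the infimum is over affine $k$-planes. If $\mu$ is carried by $S$, $x\in S$ and $s$ is small, Lemma 5.1 gives
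$$\mathcal B_\mu(x,s)\le Cs^{-k}\int_{B_s(x)}W(y,s)\,d\mu(y).\tag{5.4}$$

We use two results from geometric measure theory.

**Discrete Reifenberg theorem** [NV, Thm. 3.4]. *There are $\delta_0(n)>0$ and $C_0(n)\ge1$ with the following property. Let $B_{s_i}(y_i)\subset B_{2t}(z)$ be disjoint balls and let $\mu=\sum s_i^k\delta_{y_i}$. If*
$$\int_{B_\tau(z')}\int_0^\tau\mathcal B_\mu(y,s)\frac{ds}s\,d\mu(y)\le\delta_0\tau^k\qquad\text{for all }B_\tau(z')\subset B_{2t}(z),\tag{5.5}$$
*then $\mu(B_t(z))\le C_0t^k$.*

**Rectifiability criterion** [AT]. *Let $S$ be a Borel set with $\mathcal H^k(S)<\infty$, and let $\mu=\mathcal H^k|_S$. If $\int_0^1\mathcal B_\mu(x,s)\,ds/s<\infty$ for $\mu$-a.e. $x$, then $S$ is countably $k$-rectifiable.*

**Lemma 5.3.** *There is $\eta>0$ with the following property. Let $r$ be small. Let $B_{s_i}(y_i)$ be finitely many disjoint balls with $s_i\le r$, centered in a subset of $S$ of diameter less than $r$. If $\Theta(y_i,2Kr)-\Theta(y_i,s_i)\le\eta$ for all $i$, then $\sum s_i^k\le C_0r^k$.*

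*Proof.* Let $\mu_t=\sum_{s_i\le t}s_i^k\delta_{y_i}$. We prove that $\mu_t(B_t(z))\le C_0t^k$ for all $z$ and all $t=2^{-j}r$, by induction from small scales to large ones. For $t<\min s_i$ there is nothing to prove.

Assume the bound at all dyadic scales up to $t/2$, and put $\nu_s=\mu_{\min\{s,t\}}$. Then
$$\nu_s(B_s(z'))\le C(n)s^k\qquad\text{for all }z'\text{ and all }s\le4t.\tag{5.6}$$
To see this, take a dyadic $t'\in(s/16,s/8]$. The induction hypothesis controls the balls with $s_i\le t'$. By disjointness, at most $C(n)$ of the remaining balls are centered in $B_s(z')$.

Let $\mu$ be the restriction of $\mu_t$ to $B_t(z)$. By disjointness, $\mathcal B_\mu(y_i,s)=0$ unless $s>s_i$. If $s>s_i$, every center in $B_s(y_i)$ belongs to a ball of radius less than $s$. So for $s\le\tau\le2t$, (5.4), Fubini's theorem and (5.6) give
$$\int_{B_\tau(z')}\mathcal B_\mu(y,s)\,d\mu(y)\le Cs^{-k}\int_{B_\tau(z')}\int_{B_s(y)}W(y',s)\,d\nu_s(y')\,d\nu_s(y)\le C\int_{B_{2\tau}(z')}W(y',s)\,d\nu_s(y').$$
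Integrate against $ds/s$ over $(0,\tau)$. The point $y_i$ contributes only for $s\ge s_i$. By (5.1) and (5.6), the result is at most
$$C\eta\,\nu_{2\tau}(B_{2\tau}(z'))\le C\eta\,\tau^k.$$
For small $\eta$ this is (5.5), which completes the induction. ∎

### 5.3. Proof of (a)

Take $\eta$ from Lemma 5.3. Fix $\rho\le1/(2K)$ with $C_0C_2\rho\le1/2$, and take $\delta$ from Lemma 5.2. Fix a small radius $r_*\le\delta$, and let $0<\varepsilon<r_*$.

Call $Y\subset S$ a *$(\vartheta,r)$-set* if $\operatorname{diam}Y<r$ and $\Theta(y,2Kr)\le\vartheta$ on $Y$. Let $\mathcal N(Y)$ be the least number of balls of radius $\varepsilon$ that cover $Y$. Define
$$P(\vartheta)=\sup\big\{\mathcal N(Y)(\varepsilon/r)^k:\ \varepsilon\le r\le r_*,\ Y\text{ a }(\vartheta,r)\text{-set}\big\}.$$
This is finite, and it vanishes for $\vartheta<0$. We claim that
$$P(\vartheta)\le C\big(1+P(\vartheta-\delta)\big),\tag{5.7}$$
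with $C$ independent of $\varepsilon$.

Let $Y$ be a $(\vartheta,r)$-set. For $y\in Y$, let $s_y$ be the least $s\in[\varepsilon,r]$ with $\Theta(y,s)\ge\vartheta-\eta$. Put $s_y=r$ if there is none. Vitali's lemma gives finitely many disjoint balls $B_{s_i}(y_i)$, with $s_i=s_{y_i}$, such that the sets $Y_i=Y\cap B_{5s_i}(y_i)$ cover $Y$.

If some $s_i=r$, there is only one ball. Otherwise Lemma 5.3 applies. In both cases $\sum s_i^k\le C_0r^k$.

If $s_i\le\varepsilon/\rho$, then $\mathcal N(Y_i)\le C\le C(s_i/\varepsilon)^k$. If $s_i>\varepsilon/\rho$, then $\Theta(y_i,s_i)\le\vartheta-\eta$ by continuity, and we split $Y_i$ into two parts.

- The points with $\Theta(y,s_i)\ge\vartheta-\delta$. By Lemma 5.2 they form a union of at most $C_2\rho^{1-k}$ sets, each of which is a $(\vartheta,\rho s_i)$-set.
- The remaining points. Since $2K\rho\le1$, they form a union of at most $C(n)\rho^{-n}$ sets, each of which is a $(\vartheta-\delta,\rho s_i)$-set.

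Summing over $i$ gives
$$\mathcal N(Y)\,\varepsilon^k\le C_0r^k\big(C+C_2\rho\,P(\vartheta)+CP(\vartheta-\delta)\big).$$
Since $C_0C_2\rho\le1/2$, this proves (5.7).

Finitely many applications of (5.7) give $P(2)\le C$. As $\Theta\le2$, every subset of $S$ of diameter less than $r\le r_*$ is covered by $C(r/\varepsilon)^k$ balls of radius $\varepsilon$, for every $\varepsilon<r$. This proves (a). It also shows that
$$\mathcal H^k(S\cap B_r(x))\le Cr^k\qquad(r<r_*/2).\tag{5.8}$$

### 5.4. Proof of (b) and (c)

The set $\Gamma_{\rm fin}$ is a countable union of compact sets, so it suffices to treat $S$. Let $\mu=\mathcal H^k|_S$. By (5.4), (5.8) and (5.1),
$$\int\int_0^{r_*/2}\mathcal B_\mu(x,s)\frac{ds}s\,d\mu(x)\le C\int\int_0^{r_*/2}W(y,s)\frac{ds}s\,d\mu(y)\le C\mu(S)<\infty.$$
The rectifiability criterion gives (b).

For (c), fix any $\eta\in(0,1)$ and let
$$S_\eta=\{y\in S:\operatorname{dist}(\Theta(y,0+),\mathcal F')\ge2\eta\}.$$
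Given $\rho$, take $\delta\le\eta$ from Lemma 5.2. The set $S_\eta$ is a countable union of sets $F$, each with a level $\vartheta$ and a radius $s_F$, such that $\vartheta-\delta\le\Theta(y,s)\le\vartheta$ for $y\in F$ and $s\le s_F$. If $F\ne\emptyset$, then $\operatorname{dist}(\vartheta,\mathcal F')\ge\eta$.

By Lemma 5.2, for all sufficiently small $s$, each subset of $F$ of diameter less than $s$ is a union of at most $C_2\rho^{1-k}$ sets of diameter less than $\rho s$. Iterating gives
$$\dim_{\mathcal H}S_\eta\le k-1+\frac{\log C_2}{\log(1/\rho)}.$$
Let $\rho\to0$, and then take the union over $\eta=1/j$. ∎

## 6. Proof of Theorem 3

Consider the family of solutions
$$\mathcal P=\{a\,p(\nu\cdot z-b,z_n):\ a>0,\ b\in\mathbb R,\ \nu\in\Pi,\ |\nu|=1\}.$$
It is invariant under dilations and under multiplication by positive constants. In this section $H^1$ and $L^2$ refer to $B_1^+$.

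**Lemma 6.1.** *Let $\rho\le1/8$. Let $h_j$ be solutions and $q_j\in\mathcal P$, and suppose both converge in $H^1$ to $q=a\,p(z_1,z_n)$ with $a>0$. For large $j$ there is $q_j'\in\mathcal P$ with*
$$\|(h_j-q_j')(\rho\,\cdot)\|_{H^1}\le C(n)\rho^{5/2}\|h_j-q_j\|_{H^1}.$$

*Proof.* We may assume $\varepsilon_j=\|h_j-q_j\|_{H^1}>0$, and it suffices to argue along subsequences. So let $(h_j-q_j)/\varepsilon_j\to v$ weakly in $H^1$ and strongly in $L^2$.

By (S1), $h_j$ and $q_j$ converge to $q$ locally in $C^1$. Hence both eventually vanish on each compact subset of $B_1'\cap\{z_1<0\}$. Both eventually have zero normal derivative on each compact subset of $B_1'\cap\{z_1>0\}$. So $v$ is a weak solution of
$$\Delta v=0,\qquad v=0\text{ on }\Pi\cap\{z_1<0\},\qquad\partial_nv=0\text{ on }\Pi\cap\{z_1>0\}.$$
(Test functions whose trace reaches $\{z_1=0\}$ are handled by a small translation in the direction $e_1$.) By separation of variables, $v$ is a sum of homogeneous $H^1$ solutions of this mixed problem. They have positive degrees and are mutually orthogonal on half spheres.

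We classify those of degree $\mu<5/2$. Put $U_\mu=\operatorname{Re}(z_1+iz_n)^\mu$. A homogeneous solution depending only on $(z_1,z_n)$ is a multiple of $U_\mu$, with $\mu\in\{\frac12,\frac32,\dots\}$. For $2\le i\le n-1$, difference quotients show that $\partial_i$ of a solution of degree $\mu$ is an $H^1_{\rm loc}$ solution of degree $\mu-1$. It therefore vanishes if $\mu\le1$.

Treating $\mu\le1$, then $\mu\le2$, then $\mu<5/2$, we find that the solutions of degree below $5/2$ are spanned by
$$U_{1/2},\qquad U_{3/2},\qquad z_iU_{1/2}\quad(2\le i\le n-1).$$
This span is the tangent space of $\mathcal P$ at $q$. Let $v_0$ be the corresponding part of $v$. By orthogonality, $\|(v-v_0)(2\rho\,\cdot)\|_{L^2}\le(2\rho)^{5/2}$.

The parametrization of $\mathcal P$ is $C^1$ into $L^2$, and the parameters of $q_j$ converge to those of $q$. So we can choose $q_j'\in\mathcal P$ with $(q_j'-q_j)/\varepsilon_j\to v_0$ in $L^2$. Then for large $j$,
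$$\|(h_j-q_j')(2\rho\,\cdot)\|_{L^2}\le2(2\rho)^{5/2}\varepsilon_j.$$
A difference $f$ of two solutions satisfies $f\,\partial_nf\ge0$ on $\Pi$, and hence Caccioppoli's inequality. This gives the $H^1$ bound. ∎

Let $x_0\in\Gamma$ have frequency $3/2$. By Lemma 3.2 and (S4), no frequency lies in $(3/2,2)$. By upper semicontinuity, $\kappa=3/2$ on a compact neighborhood $G$ of $x_0$ in $\Gamma$. By Dini's theorem, $\Theta(y,r)\to3/5$ uniformly on $G$ as $r\to0$.

Put $w_{y,r}=H(y,r)^{-1/2}w_y(r\,\cdot)$. Along any sequences $y_j\in G$ and $r_j\to0$, these functions subconverge in $H^1$ to some $a\,p(\nu\cdot z,z_n)$, with $a=a(n)>0$. In particular $H(y,\rho r)/H(y,r)\to\rho^3$ uniformly on $G$.

**Decay.** Let $e(y,r)=\operatorname{dist}_{H^1}(w_{y,r},\mathcal P)$. By (2.1), $w_{y,r}$ is within $Cr^{\alpha/2}$ of its replacement in $H^1$. Along any sequence $(y_j,r_j)$ as above, apply Lemma 6.1 to the replacements and to elements of $\mathcal P$ that realize $e(y_j,r_j)$ up to $r_j^{\alpha/2}$. It follows that, for fixed $\rho$ and all sufficiently small $r$,
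$$e(y,\rho r)\le C(n)\rho\,e(y,r)+C_\rho r^{\alpha/2}\qquad(y\in G).$$
Since $\alpha<2$, we can fix $\rho$ with $C(n)\rho\le\frac12\rho^{\alpha/2}$. Iteration gives $e(y,r)\le Cr^{\alpha/2}$. Here and below the constants may depend on $u$ and $G$.

Taking traces, we find $a_{y,r}>0$ and affine functions $\ell_{y,r}$ on $\Pi$ with unit gradient such that, uniformly on $G$,
$$\big\|u-a_{y,r}(\ell_{y,r})_+^{3/2}\big\|_{B'_{\lambda r}(y)}\le Ca_{y,r}\,r^{(3+\alpha)/2},\qquad\ell_{y,r}(y)=o(r).\tag{6.1}$$

**Comparing the planes.** Consider the map $(a,\ell)\mapsto a\ell_+^{3/2}\in L^2(B_1')$, defined for $a>0$, $|\nabla\ell|=1$ and $|\ell(0)|<1$. It is an injective $C^1$ immersion, so it is bi-Lipschitz on compact sets.

Let $y,y'\in G$ with $|y-y'|\le\lambda r/16$, and let $r/2\le r'\le r$. Compare (6.1) for $(y,r)$ and $(y',r')$ on $B'_{\lambda r/4}(y)$. For small $r$ the two amplitudes must be comparable. After rescaling, the bi-Lipschitz property gives
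$$|\ell_{y,r}-\ell_{y',r'}|\le Cr^{1+\alpha/2}\quad\text{on }B_r'(y).$$

Taking $y'=y$ shows that $\ell_{y,r}$ converges as $r\to0$ to some $\ell_y(x)=\nu_y\cdot(x-y)$. Moreover $|\ell_{y,r}-\ell_y|\le Cr^{1+\alpha/2}$ on $B_r'(y)$. Taking $r=r'=16|y-y'|/\lambda$ then gives
$$|\nu_y-\nu_{y'}|\le C|y-y'|^{\alpha/2},\qquad|\nu_y\cdot(y'-y)|\le C|y-y'|^{1+\alpha/2}.$$
By Whitney's extension theorem, there is $F\in C^{1,\alpha/2}(\Pi)$ with $F(y)=0$ and $\nabla F(y)=\nu_y$ on $G$. So near $x_0$, $\Gamma$ is contained in the $C^{1,\alpha/2}$ hypersurface $\{F=0\}$.

**Equality.** This hypersurface divides a suitable neighborhood of $x_0$ in $\Pi$ into two connected sides. Neither side meets $\Gamma$, so on each side either $u>0$ or $u\equiv0$. By (6.1), $u>0$ on the side $\{F>0\}$. By Lemma 3.3, $u(x_0-r_j\nu_{x_0})=0$ along a sequence $r_j\to0$, so $u\equiv0$ on the other side. Hence $\Gamma=\{F=0\}$ near $x_0$. ∎

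## 7. Proof of Theorem 4

### Part (a)

For $\alpha\ge1$, use the solution $p(x_1,|x_n|)$.

For $\alpha<1$, let $u=3+x_1+c|x_1|^{1+\alpha/2}$ with $c>0$ small. On a ball $B$ of radius $r$, every competitor $v$ has the same mean gradient $q$ as $u$, and $|q|\ge1/2$. Hence
$$\|\nabla u\|_B^2=|q|^2+\|\nabla u-q\|_B^2\le(1+Cc^2r^\alpha)|q|^2\le(1+r^\alpha)\|\nabla v\|_B^2.$$
So $u$ satisfies (1.1). It is not $C^{1,\gamma}$ for any $\gamma>\alpha/2$.

### Parts (b) and (c)

Let $\omega>0$ be a gauge with $\omega(r)/r^\alpha$ nonincreasing, where $\alpha<2$. With $c>0$ small, put
$$\epsilon(r)=c\,\omega(\min\{r,1\})^{1/2},\qquad f(t)=\sum_{j\ge0}2^{-j}\epsilon(2^{-j})\sin(2^jt).$$
We construct a function satisfying (1.1) whose free boundary is $\Gamma_0=\{x_2=f(x_1),\ x_n=0\}$.

**Flatness of the graph.** Given $t_0$ and $s>0$, let $L$ be the affine function with $L(t_0)=f(t_0)$ and slope $\sum_{2^{-j}\ge s}\epsilon(2^{-j})\cos(2^jt_0)$. For $|t-t_0|\le s$,
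$$|f(t)-L(t)|\le s^2\sum_{2^{-j}\ge s}2^j\epsilon(2^{-j})+2\sum_{2^{-j}<s}2^{-j}\epsilon(2^{-j})\le C\epsilon(s)s.\tag{7.1}$$
The last step uses that $\epsilon(r)/r^{\alpha/2}$ is nonincreasing and that $\alpha<2$.

Let $b(x)$ be the signed distance from $(x_1,x_2)$ to the graph of $f$, positive above the graph. By (7.1), on the disc of radius $s/4$ about $(t_0,f(t_0))$, $b$ differs by at most $C\epsilon(s)s$ from the signed distance to the graph of $L$. So whenever $\tau\ge|b(x)|$, there is an affine function $\ell$ of $(x_1,x_2)$ with
$$|\nabla\ell|=1,\qquad|b-\ell|\le C\epsilon(\tau)\tau\quad\text{on }B_\tau(x).\tag{7.2}$$

**A regularized distance.** Let $d=\operatorname{dist}(\cdot,\Gamma_0)=(b^2+x_n^2)^{1/2}$. Take a Whitney partition of unity $\{\eta_i\}$ of $\mathbb R^n\setminus\Gamma_0$, with $\eta_i$ supported in $B_{d(x^i)/2}(x^i)$. Replace each $\eta_i$ by its even part in $x_n$.

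Let $\ell_i$ be given by (7.2) at $x^i$ with $\tau=10\,d(x^i)$, and set $\tilde b=\sum\eta_i\ell_i$. Where the supports of $\eta_i$ and $\eta_j$ meet, (7.2) gives $|\ell_i-\ell_j|+d\,|\nabla\ell_i-\nabla\ell_j|\le C\epsilon(d)d$. Hence $\tilde b$ is smooth off $\Gamma_0$, even in $x_n$, and satisfies
$$d^{-1}|\tilde b-b|+\big||\nabla\tilde b|-1\big|+|\partial_n\tilde b|+d\,|D^2\tilde b|\le C\epsilon(d).$$

**The almost minimizer.** Let $u=p(\tilde b,|x_n|)$, with $u=0$ on $\Gamma_0$. For small $c$ we have $u\in C^1(\overline{\mathbb H})$ and $|\nabla u|\asymp d^{1/2}$. On $\Pi$ the function $\tilde b$ has the sign of $b$, and
$$u=\tilde b_+^{3/2},\qquad\partial_n^+u=-\tfrac32\,\tilde b_-^{1/2}.$$
So $\Gamma=\Gamma_0\cap B_1$, and $D(y,r)\asymp r^3$ on $\Gamma$. Since $p$ is harmonic, in $\mathbb H$ we have
$$\Delta u=p_{aa}\big(|\nabla\tilde b|^2-1\big)+2p_{at}\,\partial_n\tilde b+p_a\Delta\tilde b.$$
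Therefore $|\Delta u|\le C\epsilon(d)d^{-1/2}$ off $\Pi$.

Let $v=u+\varphi$ be a competitor in $B=B_r(x)$. Since $\varphi\ge0$ wherever $\partial_n^+u<0$, integration by parts gives $\int_B\nabla u\cdot\nabla\varphi\ge-\int_{B\setminus\Pi}|\varphi\,\Delta u|$. We claim that
$$\int_{B\setminus\Pi}|\varphi\,\Delta u|\le C\epsilon(r)\|\nabla u\|_{L^2(B)}\|\nabla\varphi\|_{L^2(B)}.$$
If $d(x)\ge2r$, then $|\Delta u|\le C\epsilon(r)r^{-1}|\nabla u|$ in $B$, and Poincaré's inequality gives the claim. If $d(x)<2r$, then $|\Delta u|\le C\epsilon(r)|x_n|^{-1/2}$ in $B$. Integration by parts in $x_n$ then gives
$$\int_B|\varphi|\,|x_n|^{-1/2}\le2\int_B|x_n|^{1/2}|\partial_n\varphi|\le C\int_B|\nabla u||\nabla\varphi|,$$
and the claim follows again.

Consequently $\int_B|\nabla v|^2\ge(1-Cc^2\omega(r))\int_B|\nabla u|^2$. For small $c$ this implies (1.1).

**Proof of (b).** Take $\omega=r^\alpha$. Every free boundary point has frequency $3/2$, because $D(y,r)\asymp r^3$. The Fourier coefficient of $f$ at frequency $2^j$ is a fixed multiple of $2^{-j(1+\alpha/2)}$. So $f\notin C^{1,\gamma}(\mathbb R)$ for $\gamma>\alpha/2$. The same holds on every interval, since the tails of the series have arbitrarily small periods.

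**Proof of (c).** Now $\sum\epsilon(2^{-j})^2=\infty$. By Zygmund's theorem on lacunary series [Z, Ch. V, §6], the series $\sum\epsilon(2^{-j})\cos(2^jt)$ diverges almost everywhere. By (7.1), it converges at every point where $f$ is approximately differentiable. So $f$ is approximately differentiable almost nowhere.

In particular, $f$ has unbounded variation on every interval, so its graph has infinite length there. By slicing, every nonempty open piece of $\Gamma_0$ has infinite $\mathcal H^{n-2}$ measure.

Suppose such a piece were covered, up to a null set, by countably many $C^1$ hypersurfaces of $\Pi$. Project along $e_2$. The critical values of the projection on each hypersurface form a null set. By the inverse function theorem and Fubini's theorem, $f$ would then agree with a $C^1$ function on a set of positive measure. It would be approximately differentiable almost everywhere on that set, a contradiction.

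### Part (d)

It suffices to take $n=3$, since dummy variables can be added. Use coordinates $(t,x,z)$ near the origin, with $\Pi=\{z=0\}$. Put
$$I_j=\Big[\frac1{j+1},\frac1j\Big],\qquad k_j=j^3,\qquad m(t)=e^{-1/(2t^2)}.$$
Choose smooth functions $\chi_j\ge0$ such that:

- $\chi_j$ is supported in $I_{j-1}\cup I_j\cup I_{j+1}$, and $|\chi_j^{(l)}|\le C_lj^{2l}$;
- $\chi_j=1$ on a $cj^{-2}$-neighborhood $I_j^*$ of $I_j$;
- $\sum_{j\text{ even}}\chi_j=\sum_{j\text{ odd}}\chi_j=1$ for small $t>0$.

Define a smooth function by $u=0$ for $t\le0$ and, for $t>0$,
$$u=m(t)(X+Z),\qquad X=\sum_{j\text{ even}}\chi_j(t)\cos k_jx,\qquad Z=\sum_{j\text{ odd}}\chi_j(t)\cos k_jz.$$
On $\Pi$ we have $u=m(1+X)\ge0$ and $u_z=0$.

For even $j$, the zero set of $u$ in $\Pi\cap\{t\in I_j\}$ is $\{\cos k_jx=-1\}$. In a fixed neighborhood of the origin it consists of about $j^3$ segments of length about $j^{-2}$, all contained in $\Gamma$. So $\Gamma$ has infinite length in every neighborhood of the origin.

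It remains to find the coefficients. Put $e_j=k_j^{-2}(\chi_jm)''/m-\chi_j$. Since $m'/m=t^{-3}$, we have $e_j=O(j^{-1})$ and $e_j'=O(j)$. For $t\in I_j^*$ with $j$ even, and with $k=k_j$,
$$\Delta u=m\,(k^2e_j\cos kx+\Phi_z),\qquad\Phi=\sum_{i\text{ odd}}k_ie_i\sin k_iz.$$
Let $\mathsf B$ be the symmetric matrix whose only nonzero entries are
$$\mathsf B_{xz}=\mathsf B_{zx}=\frac2k\,\Phi\sin kx,\qquad\mathsf B_{xx}=e_j+\frac{\Phi_z\cos kx+2\Phi Z_z}{k^2}.$$
Using $u_x=-mk\sin kx$ and $u_z=mZ_z$, we find
$$\mathsf B\nabla u=-m\big(0,\ \ ke_j\sin kx+k^{-1}\Phi_z\sin kx\cos kx,\ \ 2\Phi\sin^2kx\big).$$
Since $\cos2kx+2\sin^2kx=1$, the divergence of this field is $-\Delta u$.

For odd $j$, exchange the roles of $(x,X)$ and $(z,Z)$. Glue these matrices by a partition of unity in $t$ subordinate to $\{I_j^*\}$, with derivatives $O(j^2)$. The equation is preserved, because $\mathsf B\nabla u$ has no $t$-component. Set $\mathsf B=0$ for $t\le0$.

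We have $|\mathsf B|\le Ct$ and $|\nabla\mathsf B|\le Ct^{-2}$ for $t>0$, so $\mathsf B\in C^{0,1/3}$. Also $\mathsf B_{xz}=0$ on $\Pi$. Thus $A=I+\mathsf B$ is elliptic near the origin, $\operatorname{div}(A\nabla u)=0$, and the conormal derivative of $u$ vanishes on $\Pi$. Since $u\ge0$ on $\Pi$, it is an exact minimizer. Rescaling a small ball to $B_1$ and multiplying $A$ by a constant completes the proof. ∎
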